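\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\supp}{supp}
\newcommand{\an}{\mathrm{an}}
\newcommand{\na}{\mathrm{NA}}
\newcommand{\dd}{d'd''}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
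\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Volume and Monge--Amp\`ere energy without a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Wu proved that, on an affine cone with a Reeb field, the volume of a finitely generated torus-invariant filtration is a non-Archimedean Monge--Amp\`ere energy. We prove such a formula on every normal singularity, polarized by any graded family of primary ideals of positive multiplicity. We also prove it on every normal affine variety, polarized by any degree function of finite volume. No group action or finite generation is needed, the characteristic is arbitrary, and the formula holds for every filtration whose volume is finite. The Fubini--Study function is replaced by a Green function on the Berkovich analytification. The formula extends to pairs of norms over nontrivially valued fields.
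\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $\KK$ is an algebraically closed field of any characteristic, and $X=\Spec R$ is a normal irreducible affine variety of dimension $n\ge1$.

In K-stability, the asymptotic mean of the jumping numbers of a filtration is the algebraic counterpart of the Monge--Amp\`ere energy. On a polarized projective variety the two are equal \cite{BHJ17,BJ21}. Wu \cite[Theorem 1.1]{Wu21} proved the corresponding statement for cones in characteristic zero. There $X$ has a good torus action with a Reeb field, and the filtration is torus-invariant and finitely generated.

The same mean is used in settings with no torus. Xu and Zhuang \cite{XZ21} define it relative to a valuation centered at a singular point, in their proof that the minimizer of the normalized volume is unique. Wu \cite{Wu26} uses it relative to a valuation at infinity. The purpose of this paper is to show that it is still a Monge--Amp\`ere energy there.

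By a \emph{polarization} $\xi$ of $X$ we mean one of the following.
\begin{itemize}
\item \emph{At a closed point $x$}, with maximal ideal $\fm$: a sequence of ideals $R=\fa_0\supset\fa_1\supset\cdots$ with $\fa_k\fa_l\subset\fa_{k+l}$, such that $\fa_m$ is $\fm$-primary for $m\ge1$. We put $I_m=\fa_m$ and $W_m=R/\fa_m$.
\item \emph{At infinity}: a sequence of subspaces $\KK=R_0\subset R_1\subset\cdots$ with union $R$ and $R_kR_l\subset R_{k+l}$. We put $I_m=W_m=R_m$.
\end{itemize}
The only further requirement is that
\[
\vol(\xi):=\limsup_{m\to\infty}\frac{\dim W_m}{m^n/n!}
\]
be positive and finite. The limsup is then a limit. The valuation ideals of a valuation of positive volume centered at $x$ form a polarization at $x$. A Reeb field defines a polarization of each kind.

Let $\cF$ be a decreasing, left continuous, multiplicative filtration of $R$ with $\cF^0=R$ and $\bigcap_\lambda\cF^\lambda=0$. Put $\chi(f)=\max\{\lambda: f\in\cF^\lambda\}$ for $f\ne0$. If $a_{m,j}$ are the jumping numbers of the induced filtration of $W_m$, set
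\[
S_m(\cF)=\frac1{m\dim W_m}\sum_j a_{m,j}.
\]
For a polarization at $x$, we call $\cF$ \emph{linearly bounded} if $\chi\le C\ord_x$ for some $C$. For a polarization at infinity, the condition is $\chi\le Cm$ on $R_m\setminus\{0\}$ for all $m$.

Let $X^{\an}$ be the Berkovich analytification for the trivial absolute value on $\KK$. The \emph{Green function} of $\cF$ is
\begin{equation}\label{green}
\varphi=\sup\Big\{\frac{\log|f|+\chi(f)}m:\ m\ge1,\ 0\ne f\in I_m\Big\}.
\end{equation}
At infinity, it is a nonnegative function on $\Omega=X^{\an}$. At $x$, we regard it as a nonpositive function on a small punctured neighborhood $\Omega$ of $x$ in $X^{\an}$. We write $\varphi_\xi$ for the Green function of the trivial filtration. For two Green functions $\varphi,\psi$, put
\begin{equation}\label{energy}
E_t(\varphi,\psi)=\frac1{n\vol(\xi)}\sum_{j=0}^{n-1}\int_\Omega(\varphi-\psi)\,(\dd\varphi)^j\wedge(\dd\psi)^{n-1-j}\wedge\dd(|\psi|-t)^+,
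\end{equation}
where $s^+=\max\{s,0\}$. The measures in \eqref{energy} extend those of Chambert-Loir and Ducros \cite{CLD12}, and are constructed in Section~\ref{sec:MA}.

Our main theorem is the following.

\begin{thm}\label{main}
Let $\xi$ be a polarization of $X$, at a point or at infinity, and let $\cF$ be a filtration.
\begin{enumerate}
\item Suppose $\cF$ is linearly bounded, with Green function $\varphi$. Then $S(\cF)=\lim_m S_m(\cF)$ exists, $E_t(\varphi,\varphi_\xi)$ is independent of $t\gg0$, and its value $E^{\na}(\varphi)$ satisfies
\[
E^{\na}(\varphi)=\frac{n+1}n\,S(\cF)=\frac1{n\vol(\xi)}\,\frac d{d\varepsilon}\Big|_{\varepsilon=0}\vol(\xi-\varepsilon\cF).
\]
At infinity, every $t\ge0$ is allowed.
\item If $\cF$ is not linearly bounded, then $S_m(\cF)\to+\infty$.
\end{enumerate}
\end{thm}

By (2), the formula covers every filtration of finite volume. The function $\vol(\xi-\varepsilon\cF)$ is defined in Section~\ref{sec:filt}. For a test configuration $(\cX,\xi,\eta)$ of a cone it equals $\vol_{\cX_0}(\xi-\varepsilon\eta)$. In the setting of \cite{Wu21}, our $E^{\na}$ is the energy defined there (Section~\ref{sec:cones}), so Theorem~\ref{main} contains both parts of Wu's theorem.

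The factor $(n+1)/n$ is absent from the statement of \cite[Theorem 1.1]{Wu21}, although it occurs in the quasi-regular computation of that paper. It is needed with these normalizations: for $X=\mathbb A^1$ with its standard grading and $\chi=\ord_0$, one has $S=1/2$ and $E^{\na}=1$.

The first equality in Theorem~\ref{main} is a case of a statement over valued fields. A submultiplicative norm $\|\cdot\|=e^{-\chi}$ on $R$ has a Green function given by \eqref{green}. Sums of jumping numbers become relative volumes, and linear boundedness becomes the condition of Definition~\ref{def:bounded}.

\begin{thm}\label{valued}
Suppose $\KK$ is complete for a non-Archimedean absolute value, possibly trivial. Let $\xi$ be a polarization at $x$ (resp.\ at infinity). Let $\|\cdot\|,\|\cdot\|'$ be submultiplicative norms on $R$ that are bounded at $x$ (resp.\ at infinity), with Green functions $\varphi,\psi$. Then for all $t\gg0$,
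\[
\lim_{m\to\infty}\frac{\vol_{W_m}(\|\cdot\|,\|\cdot\|')}{m\dim W_m}=\frac n{n+1}\,E_t(\varphi,\psi).
\]
\end{thm}

The proof in \cite{Wu21} approximates the Reeb field by rational ones and passes to a projective quotient, which is not available here. The main new case is that of a point, where the spaces $W_m$ do not form a graded algebra. We extend the Green function from a neighborhood of $x$ to a global function. We then construct a graded norm whose Fubini--Study function is a truncation of this extension, and whose subquotients on $\fa_k/\fa_{k+1}$ are known up to a constant factor. This writes the volume as a difference of two global energies. Varying the truncation shows that $(\dd\varphi)^n=0$ near $x$, and one integration by parts then gives \eqref{energy} at a finite level $t$.

Wu \cite{Wu24} extended the energy on cones to a finite energy class of equivariant functions. Weighted energies for torus actions are studied in \cite{HL23,BJ25}. Over $\mathbb C$, the function $\varphi_\xi$ and the invariant $S$ at infinity appear in \cite{Wu26}, which builds on work of Jonsson and Wu. At infinity, Theorem~\ref{valued} is a non-Archimedean relative of Rumely's formula for the transfinite diameter \cite{Rum07,DR07,BB10}. At a point, \eqref{green} is modeled on complex Green functions with poles along an ideal \cite{RS05}. Our main external input is the theorem of Boucksom and Eriksson \cite{BE21} on relative volumes of sup-norms.

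\subsection*{Organization}
Section~\ref{sec:back} collects background. Section~\ref{sec:MA} constructs the Monge--Amp\`ere measures. Section~\ref{sec:ok} uses Okounkov bodies to put the Boucksom--Eriksson theorem in the form we need. Theorem~\ref{valued} is proved in Section~\ref{sec:green}, and Theorem~\ref{main} in Section~\ref{sec:filt}. Section~\ref{sec:cones} treats cones and a toric example.

\section{Background}\label{sec:back}

Until the end of Section~\ref{sec:green}, $\KK$ is as in Theorem~\ref{valued}. The letter $C$ denotes a constant that may change from line to line.

\subsection{Berkovich analytifications}
The space $X^{\an}$ consists of the multiplicative seminorms on $R$ that extend the absolute value of $\KK$. It is locally compact and Hausdorff. Fix finitely many nonzero generators $z_i$ of $R$, and set
\[
|z|=\max_i|z_i|,\qquad\rho=\log\max\{1,|z|\}.
\]
The function $\rho$ is continuous and proper. Let $P_k\subset R$ be the span of the monomials $z^\beta$ with $|\beta|\le k$. For $f\in P_k$, put $|f|_k=\sup_{X^{\an}}|f|e^{-k\rho}$.

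We use the following fact \cite[Proposition 2.1.4(ii)]{Ber90}.
\begin{itemize}
\item[(R)] On a reduced affinoid algebra, every residue norm is bounded by a constant times the spectral norm.
\end{itemize}

\begin{lem}\label{generated}
Let $f_0,\dots,f_p\in R\setminus\{0\}$, let $r_0,\dots,r_p>0$, and put $u=\max_i\log(|f_i|/r_i)$. Let $B_l$ be the span of the monomials of degree $l$ in the $f_i$. For $g\in B_l$, set
\[
Q_l(g)=\inf\Big\{\max_\beta|c_\beta|r^\beta:\ g=\sum_{|\beta|=l}c_\beta f^\beta\Big\}.
\]
Then $\sup|g|e^{-lu}\le Q_l(g)\le C\sup|g|e^{-lu}$, with $C$ independent of $l$ and $g$. The suprema are taken over $\{u>-\infty\}$.
\end{lem}

\begin{proof}
The completion of $B=\bigoplus B_l$ for the norm $\max_lQ_l$ is a quotient of $\KK\{r^{-1}T\}$ with its residue norm. It embeds in the domain $\prod B_l$, so it is reduced. The spectral norm of $g\in B_l$ is its sup-norm on $(\Proj B)^{\an}$ for the metric defined by $u$. This equals $\sup|g|e^{-lu}$, because $\{u>-\infty\}$ has dense image in $(\Proj B)^{\an}$. Now apply (R).
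\end{proof}

\subsection{Norms and relative volumes}
All norms are ultrametric norms of $\KK$-vector spaces. A norm on $R$ is \emph{submultiplicative} if $\|1\|=1$ and $\|fg\|\le\|f\|\|g\|$. Lemma~\ref{generated}, applied to $1$ and the $z_i$, shows that such a norm satisfies
\begin{equation}\label{upper}
\|f\|\le C^k|f|_k\qquad(f\in P_k,\ k\ge1).
\end{equation}

\begin{defn}\label{def:bounded}
A submultiplicative norm on $R$ is \emph{bounded at infinity} if there is $C$ with $|f|_k\le C^k\|f\|$ for all $k\ge1$ and $f\in P_k$. It is \emph{bounded at $x$} if $x$ has a neighborhood in $X^{\an}$ on which $|f|\le\|f\|$ for all $f\in R$.
\end{defn}

When working at $x$, we always choose generators with $z_i(x)=0$.

\begin{lem}\label{cauchy}
Suppose $|f|\le\|f\|$ on $\{|z|\le r\}$ for all $f\in R$. Then there is $C_0\ge1$ such that every $f\in R$ is a finite sum
\begin{equation}\label{eq:cauchy}
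f=\sum_\beta c_\beta z^\beta,\qquad|c_\beta|r^{|\beta|}\le C_0\|f\|.
\end{equation}
\end{lem}

\begin{proof}
Write $R=\KK[T]/J$. The algebra $\KK\{r^{-1}T\}/J\KK\{r^{-1}T\}$ of the affinoid domain $\{|z|\le r\}$ is reduced, since $X$ is reduced \cite{Duc09}. By (R), $f$ is represented by a power series satisfying the estimate. As $J$ is dense in $J\KK\{r^{-1}T\}$, the series can be taken to be a polynomial.
\end{proof}

A norm $N$ on a finite dimensional space $W$ induces a norm $\det N$ on the line $\det W$. The \emph{relative volume} of two norms is
\[
\vol_W(N,N')=\log(\det N'/\det N).
\]
We use the following facts from \cite[\S\S1--2]{BE21}. The relative volume is a cocycle. It is at least $c\dim W$ if $N'\ge e^cN$. It is additive in exact sequences, for the subspace and quotient norms. Every norm $N$ has a \emph{$2$-orthogonal} basis $(e_i)$, meaning that $\max_i|c_i|N(e_i)\le2N(\sum c_ie_i)$.

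If $\KK$ is trivially valued, $N=e^{-\chi}$ and $N'$ is trivial, then $\vol_W(N,N')$ is the sum of the jumping numbers of $\chi$.

\subsection{Forms and currents}
Let $\cH=\cH(X)$ be the set of functions
\[
\frac1m\max_i\{\log|f_i|+c_i\},
\]
where $m\in\ZZ_{>0}$, $c_i\in\RR$, and the $f_i\in R$ are finitely many and have no common zero. It contains $\rho$ and the constants. It is stable under sums, maxima and positive rational multiples.

For $u_1,\dots,u_n\in\cH$, Chambert-Loir and Ducros define a positive Radon measure $\dd u_1\wedge\dots\wedge\dd u_n$ on $X^{\an}$. The $u_i$ extend to Fubini--Study metrics on semiample $\QQ$-line bundles over a compactification of $X$. The measure therefore has the following properties \cite[\S\S5--6]{CLD12}, \cite[\S8]{BE21}. Here and below, $T$ stands for a product of $n-1$ factors $\dd u_i$.
\begin{itemize}
\item[(M1)] It is symmetric and additive in each $u_i$, and vanishes if some $u_i$ is constant. Its restriction to an open set depends only on the restrictions of the $u_i$.
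\item[(M2)] It has finite mass, and does not charge proper Zariski closed subsets.
\item[(M3)] If $f,h$ are differences of elements of $\cH$ and $f$ has compact support, then
\[
\int f\,\dd h\wedge T=\int h\,\dd f\wedge T.
\]
In particular, $\int\dd f\wedge T=0$.
\end{itemize}
To deduce (M3) from integration by parts on a projective variety, one may assume $h\in\cH$. Put $\sigma=A\rho-t$ with $t\gg A\gg0$ and $A\in\ZZ$. Then $f=u-u'$ equals $\max\{u,\sigma\}-\max\{u',\sigma\}$, and $h$ equals $\max\{h,\sigma\}-\max\{0,\sigma\}$ near $\supp f$. All four maxima are Fubini--Study metrics on $\cO(A)$.

\begin{thm}[{\cite[Theorem A]{BE21}}]\label{BE}
Let $L$ be an ample line bundle on an integral projective $\KK$-variety $Z$ of dimension $n$, and let $\phi,\phi'$ be Fubini--Study metrics on $L$. Then the induced sup-norms satisfy
\[
\lim_{l\to\infty}\frac{(n+1)!}{l^{n+1}}\vol_{H^0(Z,lL)}(\|\cdot\|_{l\phi},\|\cdot\|_{l\phi'})=\sum_{j=0}^n\int(\phi-\phi')(\dd\phi)^j\wedge(\dd\phi')^{n-j}.
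\]
\end{thm}

Each measure on the right has mass $(L^n)$.

\section{Monge--Amp\`ere measures of increasing limits}\label{sec:MA}

A Green function is an infinite supremum, so it is a priori only lower semicontinuous. Let $\cP=\cP(X)$ be the set of pointwise limits $u$ of increasing sequences in $\cH$ such that $u\le C(\rho+1)$ for some $C$. These functions are locally bounded, and $\cP$ has the same stability properties as $\cH$.

The following is a version of the monotone convergence theorem of Bedford and Taylor \cite{BT82}. Non-Archimedean theories based on decreasing limits are developed in \cite{BJ22,LWu26}. We argue directly, so that continuity of envelopes is not needed.

\begin{prop}\label{BT}
The operator $(u_1,\dots,u_n)\mapsto\dd u_1\wedge\dots\wedge\dd u_n$ extends to $\cP$, with values in positive Radon measures, so that the following hold.
\begin{enumerate}
\item Let $u_{i,k},w_k,w'_k\in\cH$ increase to $u_i,w,w'\in\cP$. Put $\mu_k=\bigwedge_i\dd u_{i,k}$ and $\mu=\bigwedge_i\dd u_i$. For every bounded Lipschitz $\Psi:\RR\to\RR$ and every bounded continuous $\theta$ on $X^{\an}$,
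\[
\int\theta\,\Psi(w_k-w'_k)\,\mu_k\longrightarrow\int\theta\,\Psi(w-w')\,\mu.
\]
\item Properties \textup{(M1)--(M3)} hold with $\cP$ in place of $\cH$. The operator commutes with restriction to affine open subsets of $X$.
\item For $u,w\in\cP$, the measures $\dd\max\{u,w\}\wedge T$ and $\dd u\wedge T$ agree on the Borel set $\{u>w\}$.
\end{enumerate}
\end{prop}

When $u-w$ is bounded, we write
\[
\cE(u,w)=\sum_{j=0}^n\int(u-w)(\dd u)^j\wedge(\dd w)^{n-j}.
\]
Let $\cD$ be the $\QQ$-vector space of compactly supported differences of elements of $\cH$. Call $\cB\subset\cH$ \emph{bounded} if there are a continuous function $b$ and a constant $C$ with $b\le w\le C(\rho+1)$ for all $w\in\cB$.

The proposition rests on the next lemma. Its iterated Cauchy--Schwarz argument follows \cite{BBGZ13,BJ22}.

\begin{lem}\label{capacity}
Let $\cB\subset\cH$ be bounded and let $Q\subset X^{\an}$ be compact. Let $\mu$ range over the measures $\bigwedge_i\dd w_i$ with $w_i\in\cB$. Then $\sup_\mu\mu(Q)<\infty$. If $u_k\in\cH$ increase to $u\in\cP$, then $\sup_\mu\int_Q(u-u_k)\,\mu\to0$.
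\end{lem}

\begin{proof}
We first show that the symmetric form $B_T(f,h)=-\int f\,\dd h\wedge T$ is nonnegative on $\cD$. Let $f=w-w'\in\cD$ and $s\in\RR$. By (M3), the measures $\dd w\wedge T$, $\dd w'\wedge T$ and $\dd\max\{w,w'+s\}\wedge T$ have the same mass. Locality then gives
\[
\int_{\{f>s\}}\dd w\wedge T+\int_{\{f<s\}}\dd w'\wedge T\le\int\dd w'\wedge T.
\]
So $\int_{\{f>s\}}\dd f\wedge T\le0$ for all but countably many $s$. Integrating over $s\ge\min f$ and using $\int\dd f\wedge T=0$, we get $B_T(f,f)\ge0$.

Add the $u_k$ to $\cB$. Replace each $w\in\cB$ by $\max\{w,A\rho-t\}$, with an integer $A>C$ and $t\gg0$. This changes nothing near $Q$. Differences of elements of $\cB$ are now uniformly bounded and supported in a fixed compact set. Hence all the measures $\mu$ have the same finite mass. Also $B_T(w-w',w-w')\le C_1$, with a uniform $C_1$, whenever $w$, $w'$ and the factors of $T$ come from $\cB$.

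By (M3), $\cE$ is a cocycle on $\cB$. The sequence $\cE(u_k,u_1)$ is thus nondecreasing and bounded. For $l\ge k$ and $f=u_l-u_k\ge0$, it follows that
\[
\int f(\dd u_k)^n\le\cE(u_l,u_k)\longrightarrow0
\]
as $k\to\infty$, uniformly in $l$.

Let the factors of $T$ come from $\cB$, and put $\delta=\int f\,\dd u_k\wedge T$. Then
\[
B_T(f,f)=\delta-\int f\,\dd u_l\wedge T\le\delta.
\]
For $w\in\cB$, the Cauchy--Schwarz inequality gives
\[
\int f\,\dd w\wedge T=\delta-B_T(f,w-u_k)\le\delta+\sqrt{C_1\delta}.
\]
Applying this $n$ times shows that $\sup_\mu\int(u_l-u_k)\mu\to0$ as $k\to\infty$, uniformly in $l\ge k$. Let $l\to\infty$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{BT}]
\emph{Step 1: test functions.} Every $\theta\in C_c(X^{\an})$ is a uniform limit of elements of $\cD$ supported in $\supp\theta$. Indeed, suppose $\supp\theta\subset\{\rho\le b\}$. The differences of elements of $\cH$ form a $\QQ$-vector lattice that contains the constants and separates points. By the Stone--Weierstrass theorem, one of them, $h$, is within $\varepsilon$ of $\theta$ on $\{\rho\le b+1\}$. Truncate $h$ between $\pm C(b+1-\rho)^+$ for a large integer $C$. Then replace it by $(h-\varepsilon)^+-(-h-\varepsilon)^+$.

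\emph{Step 2: construction.} For $h\in\cD$, telescoping and (M3) give
\[
\int h\,(\mu_l-\mu_k)=\sum_i\int(u_{i,l}-u_{i,k})\,\dd h\wedge T_{i,k,l},
\]
where the factors of $T_{i,k,l}$ come from a fixed bounded set. The integrals are over $\supp h$, so they tend to zero by Lemma~\ref{capacity}. The $\mu_k$ are locally uniformly bounded, and therefore converge vaguely. The same computation for two systems of approximating sequences shows that the limit depends only on the $u_i$. We define $\mu$ to be this limit. It is symmetric and additive, and vanishes if some $u_i$ is constant.

Let $0\le\theta\in C_c(X^{\an})$. By Lemma~\ref{capacity}, there are $\varepsilon_q\to0$ with $\int\theta(w-w_q)\mu_k\le\varepsilon_q$ for all $k$. Then $\int\theta(w_l-w_q)\mu\le\varepsilon_q$ for all $l$, by vague convergence. Hence $\int\theta(w-w_q)\mu\le\varepsilon_q$. The same holds for $w'$.

So, for $k\ge q$, we may replace both integrands in (1) by the continuous function $\theta\Psi(w_q-w'_q)$, with an error $O(\varepsilon_q)$. This proves (1) for compactly supported $\theta$.

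\emph{Step 3: locality and integration by parts.} Take $\Psi(s)=\min\{s^+,1\}$. By locality in $\cH$,
\[
\Psi(u_k-w_k)\,\dd\max\{u_k,w_k\}\wedge T_k=\Psi(u_k-w_k)\,\dd u_k\wedge T_k.
\]
Passing to the limit proves (3).

Let $f=u-u'$ have compact support, with $u,u'\in\cP$. For $\sigma=A\rho-t$ with $t\gg A\gg0$, we have $f=\max\{u,\sigma\}-\max\{u',\sigma\}$. The approximations $\max\{u_k,\sigma\}-\max\{u'_k,\sigma\}$ are supported in a fixed compact set. So (M3) passes to the limit by Step~2.

Suppose $u=u'$ on an open set, and let $h\in\cD$ be supported in that set. The measure $\dd h\wedge T$ is supported in $\supp h$, being a vague limit of such measures. Thus
\[
\int h\,\dd(u-u')\wedge T=\int(u-u')\,\dd h\wedge T=0.
\]
By Step~1, this completes (M1).

\emph{Step 4: masses.} Let $w\le u$ in $\cP$ and let $\varepsilon\in\QQ_{>0}$. The function $\max\{w,u+\varepsilon\rho-t\}$ equals $u+\varepsilon\rho-t$ outside a compact set. For large $t$ it equals $w$ near any given compact set. By (M1) and (M3),
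\[
\int\dd w\wedge T\le\int\dd(u+\varepsilon\rho)\wedge T.
\]
Applying this to each factor with $u=C(\rho+1)$ shows that all masses are finite. Letting $\varepsilon\to0$ then shows that the mass is monotone in each argument. Hence $\mu_k(X^{\an})\le\mu(X^{\an})$. Together with vague convergence, this implies that the masses converge and that $(\mu_k)$ is tight. This proves (1) in general.

Finally, let $U\subset X$ be a nonempty affine open subset. The $u_i$ restrict to elements of $\cP(U)$, and the construction on $U$ gives $\mu|_{U^{\an}}$. Its mass is
\[
\lim_k\mu_k(U^{\an})=\lim_k\mu_k(X^{\an})=\mu(X^{\an}).
\]
This proves (M2).
\end{proof}

If the $u_i\in\cP$ are continuous, their approximations converge locally uniformly by Dini's theorem. The measure is then the one defined in \cite[\S5.6]{CLD12}.

\section{Graded norms and Okounkov bodies}\label{sec:ok}

\subsection{Okounkov bodies}
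For a semigroup $\Gamma\subset\ZZ^n\times\ZZ_{>0}$, let $\Gamma_m$ be its slice in degree $m$. Let $\Delta(\Gamma)$ be the closed convex hull of $\{\gamma/m:(\gamma,m)\in\Gamma\}$.

\begin{thm}[\cite{LM09,KK12,Bou14}]\label{semigroup}
If $\Gamma$ generates the group $\ZZ^n\times d\ZZ$, then $m^{-n}\#\Gamma_m$ tends to $\vol\Delta(\Gamma)\in(0,\infty]$ along the multiples of $d$.
\end{thm}

A \emph{graded series} is a sequence of finite dimensional subspaces $V_m\subset R$, $m\ge1$, with $V_mV_l\subset V_{m+l}$. We require that $V_1\ne0$ and that the ratios of elements of some $V_m$ generate the field $\KK(X)$.

Choose parameters $y_1,\dots,y_n$ at a smooth closed point of a birational model of $X$. The lexicographically lowest exponent defines a surjective valuation $\nu:\KK(X)^*\to\ZZ^n$. The semigroup of $V_\bullet$ is
\[
\Gamma=\{(\nu(f),m):0\ne f\in V_m\}.
\]
It satisfies $\#\Gamma_m=\dim V_m$. It generates $\ZZ^{n+1}$, because $V_1\ne0$ and every rational function is a ratio of two elements of the same degree.

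\begin{lem}\label{linear}
For a polarization at infinity, there is $A$ with $R_m\subset P_{Am}$ for all $m$.
\end{lem}

\begin{proof}
Let $Y\supset X$ be the normalization of the projective closure of $X$. Let $H$ be the pullback of the hyperplane at infinity. For a component $D$ of $H$, choose $\nu$ with first coordinate $\ord_D$. By Theorem~\ref{semigroup}, the convex set $\Delta(\Gamma)$ of $R_\bullet$ has positive finite volume, so it is bounded. Hence $R_m\subset H^0(Y,bmH)$ for some $b$. The ring $\bigoplus_kH^0(Y,kH)$ is finitely generated, and its generators lie in $R$. So $H^0(Y,kH)\subset P_{ck}$ for some $c$.
\end{proof}

\subsection{Volumes of graded norms}
Let $V_m\subset P_{Am}$ be a graded series. A \emph{bounded graded norm} $N$ is a sequence of norms $N_m$ on $V_m$ such that
\[
N_{m+l}(fg)\le N_m(f)N_l(g),\qquad C^{-m}|f|_{Am}\le N_m(f)\le C^m|f|_{Am}.
\]
Its Fubini--Study function is
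\[
\FS(N)=\sup\Big\{\frac1m\log\frac{|f|}{N_m(f)}:\ m\ge1,\ 0\ne f\in V_m\Big\}.
\]

The next proposition follows from Theorem~\ref{BE} by approximation. For section rings of ample line bundles see \cite{BE21,Reb20,BJ21}, and for complex analogues see \cite{BB10,Fin26}. The method of leading coefficients comes from \cite{WN14,BC11,CM15}.

\begin{prop}\label{global}
Let $N,N'$ be bounded graded norms on $V_\bullet$. Let $U\subset X$ be a nonempty affine open subset on which $V_1$ has no common zero. Then $u=\FS(N)$ and $u'=\FS(N')$ lie in $\cP(U)$, and $u-u'$ is bounded on $U^{\an}$. Moreover,
\[
\int(\dd u)^n=\lim_m\frac{n!}{m^n}\dim V_m,\qquad
\cE(u,u')=\lim_m\frac{(n+1)!}{m^{n+1}}\vol_{V_m}(N_m,N'_m).
\]
\end{prop}

The integrals are over $U^{\an}$. By Proposition~\ref{BT}(2), they do not depend on $U$.

\begin{proof}
\emph{Step 1: finitely generated approximations.} Take $k$ large and put $d=k!$. Inductively choose a finite set $\Sigma_k\subset V_d\setminus\{0\}$ that contains the $k$-th powers of the elements of $\Sigma_{k-1}$, and a $2$-orthogonal basis for each of $N_d$ and $N'_d$. Put
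\[
u_k=\frac1d\max_{f\in\Sigma_k}\log\frac{|f|}{N_d(f)}\in\cH(U).
\]
Then $u_{k-1}\le u_k\le u\le A\rho+C$. For $0\ne f\in V_m$ with $m\mid d$, expanding $f^{d/m}$ in the $2$-orthogonal basis gives
\[
\frac1m\log\frac{|f|}{N_m(f)}\le u_k+\frac{\log2}d.
\]
So $u_k$ increases to $u$. Define $u'_k$ in the same way. Since $N_m$ and $N'_m$ differ by a factor at most $C^m$, the functions $u_k-u'_k$ are uniformly bounded.

Let $N^k_{dl}$ be the norm $Q_l$ of Lemma~\ref{generated} on $V_d^l\subset V_{dl}$, for the family $\Sigma_k$ with radii $N_d(f)$. It is submultiplicative, and
\begin{equation}\label{approx}
N^k_{dl}\ge N_{dl},\qquad N^k_d\le2N_d.
\end{equation}
Define $N'^k$ likewise. In degree $m$, the norms $N^k$ and $N'^k$ differ by a factor at most $C^m$, with $C$ independent of $k$.

The variety $Z=\Proj\bigoplus_lV_d^l$ is birational to $U$, and $V_d^l=H^0(Z,\cO(l))$ for $l\gg0$. The functions $du_k$ and $du'_k$ define Fubini--Study metrics on $\cO(1)$. By Lemma~\ref{generated}, Theorem~\ref{BE} and (M2), along $m=dl$ we have
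\begin{equation}\label{fg}
\frac{n!}{m^n}\dim V_d^l\to\int(\dd u_k)^n,\qquad
\frac{(n+1)!}{m^{n+1}}\vol_{V_d^l}(N^k_m,N'^k_m)\to\cE(u_k,u'_k).
\end{equation}
By Proposition~\ref{BT}(1), the right hand sides tend to $\int(\dd u)^n$ and $\cE(u,u')$ as $k\to\infty$.

\emph{Step 2: leading coefficients.} Define $\nu$ at a smooth closed point of $X$. The body $\Delta(\Gamma)$ is bounded, since $\dim V_m=O(m^n)$. For $(\gamma,m)\in\Gamma$, put
\[
F(\gamma,m)=-\log\inf\{N_m(f):\ f\in V_m,\ f=y^\gamma+\text{higher terms}\}.
\]
Define $F',F_k,F'_k$ in the same way from $N',N^k,N'^k$. The last two are defined on the semigroup $\Gamma^k$ of $\bigoplus_lV_d^l$, which generates $\ZZ^n\times d\ZZ$. All four functions are real valued and superadditive. Also $|F-F'|$ and $|F_k-F'_k|$ are at most $Cm$. Additivity in exact sequences gives
\[
\vol_{V_m}(N_m,N'_m)=\sum_{\gamma\in\Gamma_m}(F-F')(\gamma,m),
\]
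and similarly for $F_k,F'_k$.

For small $\delta>0$, the seminorm $\sum a_\beta y^\beta\mapsto\max|a_\beta|\delta^{|\beta|}$ is a point of $X^{\an}$. Evaluating there gives $\delta^{|\gamma|}\le C^mN_m(f)$ for each $f$ in the infimum above. Since $|\gamma|\le Cm$, we get $F\le Cm$. By \eqref{approx},
\begin{equation}\label{Fk}
F_k\le F\le Cm,\qquad F_k(l\gamma,lm)\ge lF(\gamma,m)-\log2\quad\text{if }lm=k!.
\end{equation}
The same holds for $F'$ and $F'_k$.

\emph{Step 3: level sets.} For $\tau\in\RR$, the set $\Gamma(\tau)=\{F>\tau m\}$ is a semigroup. If it contains an element $\alpha$, then for each $\alpha'\in\Gamma$ it contains $p\alpha+\alpha'$ for $p\gg0$. So it is either empty or generates the same group as $\Gamma$, and Theorem~\ref{semigroup} applies. The same is true of the level sets of $F',F_k,F'_k$.

Put $\omega=\vol\Delta(\Gamma)$ and $\omega(\tau)=\vol\Delta(\Gamma(\tau))$, with value $0$ for the empty set. Define $\omega'(\tau)$, $\omega_k$, $\omega_k(\tau)$ and $\omega'_k(\tau)$ similarly. By \eqref{Fk}, the body of $\{F_k>\tau m\}$ is contained in $\Delta(\Gamma(\tau))$. For large $k$, it contains any given finite set of points $\gamma/m$ with $(\gamma,m)\in\Gamma(\tau)$. Therefore $\omega_k(\tau)\to\omega(\tau)$. In the same way, $\omega'_k(\tau)\to\omega'(\tau)$ and $\omega_k\to\omega$. Also $\omega(\tau)$ and $\omega'(\tau)$ tend to $\omega$ as $\tau\to-\infty$. The convergence $\omega_k\to\omega$ and \eqref{fg} prove the mass formula.

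For $M>0$, we have
\[
\sum_{\gamma\in\Gamma_m}\big(\max\{F,-Mm\}-\max\{F',-Mm\}\big)
=m\int_{-M}^C\big(\#\Gamma(\tau)_m-\#\Gamma'(\tau)_m\big)\,d\tau.
\]
A summand differs from $F-F'$ only if $\min\{F,F'\}\le-Mm$, and then by at most $Cm$. By dominated convergence, every limit point $\Lambda$ of $m^{-n-1}\vol_{V_m}(N_m,N'_m)$ satisfies
\[
\Big|\Lambda-\int_{-M}^C\big(\omega(\tau)-\omega'(\tau)\big)\,d\tau\Big|\le C\big(2\omega-\omega(-M)-\omega'(-M)\big).
\]
By \eqref{fg}, the number $\cE(u_k,u'_k)/(n+1)!$ satisfies the same inequality with subscripts $k$. Letting $k\to\infty$ and then $M\to\infty$ gives $\Lambda=\cE(u,u')/(n+1)!$.
\end{proof}

\section{Monge--Amp\`ere energy of Green functions}\label{sec:green}

We now prove Theorem~\ref{valued}. Write
\[
\Theta(u,w)=(u-w)\sum_{j=0}^{n-1}(\dd u)^j\wedge(\dd w)^{n-1-j}.
\]
Then
\begin{equation}\label{split}
\cE(u,w)=\int(u-w)(\dd u)^n+\int\Theta(u,w)\wedge\dd w.
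\end{equation}
If $u,w\in\cP$ and $f$ is a compactly supported difference of elements of $\cP$, then (M3) gives
\begin{equation}\label{parts}
\int\Theta(u,w)\wedge\dd f=\int f\,\big((\dd u)^n-(\dd w)^n\big).
\end{equation}
We must show that the limit
\[
\mathbf V=\lim_m\frac{(n+1)!}{m^{n+1}}\vol_{W_m}(\|\cdot\|,\|\cdot\|')
\]
exists and that, for $t\gg0$,
\begin{equation}\label{goal}
\mathbf V=\int_\Omega\Theta(\varphi,\psi)\wedge\dd(|\psi|-t)^+.
\end{equation}

\subsection{Polarizations at infinity}\label{sec:infty}
By Lemma~\ref{linear} and \eqref{upper}, the two norms restrict to bounded graded norms on $R_\bullet$. Since $1\in R_1$, Proposition~\ref{global} applies with $U=X$. Thus $\varphi,\psi\in\cP$ and $\mathbf V=\cE(\varphi,\psi)$. Both $(\dd\varphi)^n$ and $(\dd\psi)^n$ have mass $\vol(\xi)$. The two functions are nonnegative. They are also at least $\rho/a-C$, where $a$ is chosen so that all $z_i$ lie in $R_a$.

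\begin{lem}\label{maxinf}
The measure $(\dd\varphi)^n$ is carried by $\{\varphi=0\}$.
\end{lem}

\begin{proof}
For $f\in R_m$, put
\[
N_m(f)=\inf\Big\{\max_ke^{k-m}\|f_k\|:\ f=\sum_{k=0}^mf_k,\ f_k\in R_k\Big\}.
\]
This lies between $e^{-m}\|f\|$ and $\|f\|$, and defines a bounded graded norm. From $|f_k|\le\|f_k\|e^{k\varphi}$ we get $\FS(N)\le\max\{\varphi,1\}$. Equality holds, because $N_m\le\|\cdot\|$ and $N_m(1)\le e^{-m}$.

On $R_k/R_{k-1}$, the norm induced by $N_m$ is at most $e^{k-m}$ times the one induced by $\|\cdot\|$. Hence $\vol_{R_m}(N_m,\|\cdot\|)\ge\sum_{k<m}\dim R_k$. Propositions~\ref{global} and~\ref{BT}(3) give
\[
\vol(\xi)\le\cE(\max\{\varphi,1\},\varphi)=\int(1-\varphi)^+(\dd\varphi)^n.
\]
The measure has mass $\vol(\xi)$ and $\varphi\ge0$. So $\varphi=0$ almost everywhere.
\end{proof}

The lemma applies to $\psi$ as well. Choose $t\ge0$ such that
\begin{equation}\label{level}
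\psi\le t\quad\text{on }\{\varphi=0\}.
\end{equation}
This holds for all large $t$, since $\{\varphi=0\}$ is relatively compact. The function $f=\max\{\psi,t\}-\psi$ has compact support. By \eqref{parts} and Lemma~\ref{maxinf},
\[
\int\Theta(\varphi,\psi)\wedge\dd f=\int(t-\psi)(\dd\varphi)^n-t\vol(\xi)=\int(\varphi-\psi)(\dd\varphi)^n.
\]
Substituting in \eqref{split} gives $\cE(\varphi,\psi)=\int\Theta(\varphi,\psi)\wedge\dd\max\{\psi,t\}$. This is \eqref{goal}.

\subsection{Polarizations at a point: a global model}
Choose an integer $a\ge1$ with $\fm^a\subset\fa_1$. Choose $r$ and $C_0$ so that Lemma~\ref{cauchy} applies to both norms. Choose $\kappa>0$ with $\|z_i\|,\|z_i\|'\le re^\kappa$ for all $i$. Put
\[
A=2a,\qquad t_0=4a\kappa,\qquad\ell=\log(|z|/r).
\]
Since $z_i^a\in\fa_1$, we have $a(\ell-\kappa)\le\varphi\le0$ on $\{\ell\le0\}$. Define functions on $X^{\an}$ by
\[
u=\begin{cases}\max\{\varphi,A\ell\}&\text{on }\{\ell\le0\},\\ A\ell&\text{on }\{\ell\ge0\},\end{cases}
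\qquad u_t=\max\{u,-t\}.
\]
Then $A\ell\le u\le A\ell^+$, and
\begin{equation}\label{germ}
u=\varphi\quad\text{on }\Omega:=\{-\infty<\ell<-\kappa\}.
\end{equation}
Define $w$ and $w_t$ from $\psi$ in the same way.

Consider the graded series
\[
V_m=P_{Am},\qquad V^\fa_m=P_{Am}\cap\fa_m.
\]
The space $V_1^\fa$ contains each $z_i^aP_a$. So its ratios generate $\KK(X)$, and its only common zero is $x$. Since $\fm^{Am}\subset\fa_m$, we have $V_m/V^\fa_m=W_m$. In particular, $\vol(\xi)$ is a limit, by Theorem~\ref{semigroup}. This use of two linear series to compute colengths is as in \cite{LM09}.

For $t\ge t_0$, define a submultiplicative seminorm on $R$ by
\[
\|f\|_t=\inf\Big\{\max_ke^{-tk}\|f_k\|:\ f=\sum_{k\ge0}f_k\text{ a finite sum},\ f_k\in\fa_k\Big\}.
\]
For $f\in V_m$, put
\[
N^t_m(f)=\max\Big\{\sup_{X^{\an}}|f|e^{-mu_t},\ e^{tm}\|f\|_t\Big\}.
\]
The function $u_t-A\rho$ is bounded, and $\|\cdot\|_t\le\|\cdot\|$. By \eqref{upper}, $N^t$ is a bounded graded norm on $V_\bullet$.

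\begin{prop}\label{model}
Let $t\ge t_0$.
\begin{enumerate}
\item The seminorm induced by $\|\cdot\|$ on $W_m$ is a norm. Let $q_k$ be the norm it induces on $\fa_k/\fa_{k+1}$. For $k<m$, the norm induced by $N^t_m$ on
\[
(V_m\cap\fa_k)/(V_m\cap\fa_{k+1})=\fa_k/\fa_{k+1}
\]
lies between $e^{t(m-k)}q_k$ and $C_0e^{t(m-k)}q_k$.
\item We have $\FS(N^t)=u_t$ and $\FS(N^t|_{V^\fa_\bullet})=u$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $|\beta|\ge Am$ and $p=\lfloor|\beta|/a\rfloor$. Then $z^\beta\in\fa_p$, $p\ge2m$ and $\kappa|\beta|\le2a\kappa p\le tp/2$. Therefore
\begin{equation}\label{monomial}
\|z^\beta\|_t\le r^{|\beta|}e^{\kappa|\beta|-tp}\le r^{|\beta|}e^{-tm}.
\end{equation}

Let $f\in\fa_k$ with $0\le k\le m$. Expand $f$ as in \eqref{eq:cauchy}, and let $\hat f\in V_m$ be the sum of the terms with $|\beta|\le Am$. Then $f-\hat f\in\fa_m$. We claim that
\begin{equation}\label{trunc}
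N^t_m(\hat f)\le C_0e^{t(m-k)}\|f\|.
\end{equation}
By \eqref{monomial}, $\|f-\hat f\|_t\le C_0e^{-tm}\|f\|$. Also $\|f\|_t\le e^{-tk}\|f\|$. This bounds the second term of $N^t_m(\hat f)$.

For the first term, we have $|\hat f|\le C_0\|f\|e^{Am\ell}$ on $\{\ell\ge0\}$. On $\{\ell\le0\}$, we have
\begin{equation}\label{tail}
|f-\hat f|\le C_0\|f\|e^{Am\ell}
\end{equation}
and $|f|\le\|f\|e^{ku_t}\le\|f\|e^{mu_t+t(m-k)}$. Since $A\ell\le u_t$, the claim follows.

(1) By \eqref{trunc} with $k=0$, the seminorm induced by $\|\cdot\|$ on $W_m$ dominates a multiple of the quotient norm of $N^t_m$. So it is a norm. The upper bound on $\fa_k/\fa_{k+1}$ is \eqref{trunc}.

For the lower bound, let $g\in V_m\cap\fa_k$ and write $g=\sum g_i$ with $g_i\in\fa_i$. Then $\sum_{i\le k}g_i$ is congruent to $g$ modulo $\fa_{k+1}$. Its norm is at most $e^{tk}\max_ie^{-ti}\|g_i\|$. Thus
\[
q_k(g)\le e^{tk}\|g\|_t\le e^{t(k-m)}N^t_m(g).
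\]

(2) Put $\tilde u=\FS(N^t|_{V^\fa_\bullet})$. By the definition of $N^t$, we have $\tilde u\le\FS(N^t)\le u_t$. By \eqref{monomial}, $N^t_1(z_i^A)\le r^A$, so $\tilde u\ge A\ell$.

For $f\in\fa_m$ we have $\hat f\in V_m^\fa$. Then \eqref{trunc} and \eqref{tail} give $|f|\le C_0\|f\|e^{m\tilde u}$ on $\{\ell\le0\}$. Applying this to the powers of $f$ removes $C_0$. So $\varphi\le\tilde u$ on $\{\ell\le0\}$, and hence $u\le\tilde u$. As $N^t_m(1)\le e^{tm}$, we conclude that $\FS(N^t)=u_t$.

It remains to prove $\tilde u\le u$ at a point where $u<-t$. At such a point $\ell<0$ and $\varphi<-t$. Let $g\in V^\fa_m$, write $g=\sum g_k$ with $g_k\in\fa_k$, and put $b=\max_ke^{t(m-k)}\|g_k\|$. The element
\[
g'=\sum_{k\le m}g_k=g-\sum_{k>m}g_k
\]
lies in $\fa_m$ and has $\|g'\|\le b$. So $|g'|\le be^{m\varphi}$. For $k>m$,
\[
|g_k|\le be^{t(k-m)+k\varphi}\le be^{m\varphi}.
\]
Taking the infimum over decompositions gives $|g|\le N^t_m(g)e^{m\varphi}$. Thus $\tilde u\le\varphi\le u$ at this point.
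\end{proof}

Let $N'^s$ be the graded norm constructed in the same way from $\|\cdot\|'$. By Propositions~\ref{global} and~\ref{model}, we have $u_t,w_s\in\cP(X)$ for $s,t\ge t_0$. Also $u,w\in\cP(U)$ for every nonempty affine open $U\subset X\setminus\{x\}$, and $u-w$ is bounded on $X^{\an}\setminus\{x\}$. By \eqref{germ} and locality, this defines the measures in \eqref{energy} on $\Omega$, independently of the chosen extensions. By (M2), every integral below can be computed on one such $U^{\an}$.

Additivity of relative volumes and Proposition~\ref{model}(1) give
\begin{multline*}
\vol_{V_m}(N^t_m,N'^s_m)-\vol_{V^\fa_m}(N^t_m,N'^s_m)\\
=\vol_{W_m}(\|\cdot\|,\|\cdot\|')+(s-t)\sum_{k<m}(m-k)\dim(\fa_k/\fa_{k+1})+O(m^n).
\end{multline*}
The last sum equals $\sum_{k\le m}\dim W_k\sim\vol(\xi)m^{n+1}/(n+1)!$. Apply Proposition~\ref{global} to both terms on the left. It follows that $\mathbf V$ exists and that, for $s,t\ge t_0$,
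\begin{equation}\label{difference}
\cE(u_t,w_s)-\cE(u,w)=\mathbf V+(s-t)\vol(\xi).
\end{equation}
The mass formula in Proposition~\ref{global} gives
\begin{equation}\label{masses}
\int(\dd u_s)^n-\int(\dd u)^n=\vol(\xi).
\end{equation}

\subsection{Polarizations at a point: localization}

\begin{lem}\label{maxloc}
The measure $\mu=(\dd u)^n$ vanishes on $\{u<-t_0\}$. For $s>t_0$ we have $(\dd u_s)^n=\mu+\sigma_s$, where $\sigma_s$ is a positive measure of mass $\vol(\xi)$ carried by $\{u\le-s\}$.
\end{lem}

\begin{proof}
Let $\sigma_s$ be the restriction of $(\dd u_s)^n$ to $\{u\le-s\}$. On $\{u>-s\}$ we have $(\dd u_s)^n=\mu$, by Proposition~\ref{BT}(3). So \eqref{masses} shows that $\sigma_s$ has mass $\vol(\xi)+\mu\{u\le-s\}$.

Apply \eqref{difference} to two equal norms, with $t=t_0$. Using Proposition~\ref{BT}(3) again, we get
\begin{align*}
(s-t_0)\vol(\xi)&=\cE(u_{t_0},u_s)=\int(u_{t_0}-u_s)(\dd u_s)^n\\
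&=(s-t_0)\vol(\xi)+\int(u_{t_0}-u_s)\,\mu.
\end{align*}
The function $u_{t_0}-u_s$ is nonnegative, and positive on $\{u<-t_0\}$. So $\mu$ vanishes there, and both statements follow.
\end{proof}

Write $(\dd w_s)^n=\mu'+\sigma'_s$ for the corresponding decomposition for $w$. Put $c=\sup|u-w|$, and choose $t>t_0+c$ and $s>t+c$.

The function $f=w_t-w_s$ has compact support and vanishes outside $\{w<-t\}$. On that set $u<-t_0$ and $w<-t_0$, so $\mu$ and $\mu'$ do not charge it. On $\{w\le-s\}$ we have $f=s-t$. On $\{u\le-s\}$ we have $w_t=-t$, so $f=u_s-w_s+(s-t)$. Hence \eqref{parts} gives
\[
\int\Theta(u_s,w_s)\wedge\dd(w_t-w_s)=\int f\,(\sigma_s-\sigma'_s)=\int(u_s-w_s)\,\sigma_s.
\]
Moreover, $u_s=u$ and $w_s=w$ on $\{u\ge-t_0\}$, which carries $\mu$. Substituting in \eqref{split}, we obtain
\[
\cE(u_s,w_s)=\int(u-w)\,\mu+\int\Theta(u_s,w_s)\wedge\dd w_t.
\]

By Proposition~\ref{BT}(3), any product with a factor $\dd w_t$ is carried by $\{w\ge-t\}$. This set is contained in $\{u>-s\}\cap\{w>-s\}$. By the same proposition, we may replace $\Theta(u_s,w_s)$ by $\Theta(u,w)$ in the last integral. Now subtract \eqref{split} and use \eqref{difference} with both levels equal to $s$:
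\[
\mathbf V=\cE(u_s,w_s)-\cE(u,w)=\int\Theta(u,w)\wedge\dd(w_t-w).
\]

Since $w\ge A\ell$ and $t>t_0$, the function $w_t-w$ vanishes on the open set $\{\ell>-2\kappa\}$. So the integral may be taken over $\Omega$. There $u=\varphi$, $w=\psi$ and $w_t-w=(|\psi|-t)^+$. For larger $t$, the same argument applies to any smaller punctured neighborhood of $x$. This proves \eqref{goal} and completes the proof of Theorem~\ref{valued}.\qed

\section{Volumes of filtrations}\label{sec:filt}

From now on $\KK$ is trivially valued. Put $\gr_k=\fa_k/\fa_{k+1}$ for a polarization at $x$. Put $\gr_k=R_k/R_{k-1}$, with $R_{-1}=0$, for a polarization at infinity.

Let $\cF$ be linearly bounded. List with multiplicity the pairs $(k_i,\lambda_i)$, where $\lambda_i$ is a jumping number of $\cF$ on $\gr_{k_i}$. Then $0\le\lambda_i\le C(k_i+1)$. Set
\[
\vol(\xi-\varepsilon\cF)=\lim_{m\to\infty}\frac{n!}{m^n}\#\{i:\ k_i-\varepsilon\lambda_i\le m\}.
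\]
The proof below shows that the limit exists for small $|\varepsilon|$. For a test configuration of a cone, the pairs are the weights of $\xi$ and $\eta$ on the central fiber, with the first weight rounded to an integer. So the limit is then $\vol_{\cX_0}(\xi-\varepsilon\eta)$. The computation of the derivative is of the kind found in \cite{Li17,XZ21,BLQ24}.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The energy formula.} Let $\cF$ be linearly bounded and put $\|\cdot\|=e^{-\chi}$. At $x$, the bound $\chi\le C\ord_x$ gives $|f|\le|z|^{\ord_xf}\le\|f\|$ on $\{|z|\le e^{-C}\}$. At infinity, we have $P_k\subset R_{ak}$ for some $a$, and $|f|_k\le1$ on $P_k$. In both cases the norm is bounded in the sense of Definition~\ref{def:bounded}.

Apply Theorem~\ref{valued} with $\|\cdot\|'$ trivial. It shows that $S(\cF)$ exists and equals $\frac n{n+1}E_t(\varphi,\varphi_\xi)$ for $t\gg0$. At infinity we have $0\le\varphi_\xi\le\varphi$, so \eqref{level} holds for every $t\ge0$.

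\emph{The derivative.} We claim that the measures $\pi_m=n!\,m^{-n}\sum_j\delta_{a_{m,j}/m}$ converge weakly. For a bounded graded norm, the numbers $F(\gamma,m)$ in the proof of Proposition~\ref{global} are its jumping numbers. Step~3 of that proof shows that their rescaled distributions converge. This proves the claim at infinity.

At $x$, apply the same fact to $N^t$ on $V_\bullet$ and on $V^\fa_\bullet$, and subtract. By Proposition~\ref{model}(1), the sequence
\[
m^{-n-p}\sum_{k_i<m}\big(\lambda_i-t(m-k_i)\big)^p
\]
converges for every integer $p\ge0$ and every $t\ge t_0$. Its terms are polynomials in $t$ of degree at most $p$, so it also converges for $t=0$. Thus all moments of $\pi_m$ converge. The supports are uniformly bounded, so the claim follows. Call the limit $\pi$.

Put $\Pi_m=n!\,m^{-n}\sum_i\delta_{(k_i/m,\lambda_i/m)}$. For $b>0$ and continuous $g$, the claim in degree $\lfloor bm\rfloor$ gives
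\[
\int_{\{\alpha\le b\}}g(\beta)\,d\Pi_m(\alpha,\beta)\longrightarrow b^n\int g(b\beta)\,d\pi(\beta).
\]
So $\Pi_m$ converges vaguely to a measure $\Pi$ on $\{0\le\beta\le C\alpha\}$ that is homogeneous of degree $n$. It follows that $\Pi$ is the image of $\vol(\xi)\,n\alpha^{n-1}d\alpha\otimes\sigma$ under $(\alpha,\tau)\mapsto(\alpha,\alpha\tau)$, for a probability measure $\sigma$ on $[0,C]$. In particular, it does not charge lines that miss the origin. For $|\varepsilon|<1/C$ we obtain
\[
\vol(\xi-\varepsilon\cF)=\vol(\xi)\int(1-\varepsilon\tau)^{-n}\,d\sigma(\tau),\qquad
S(\cF)=\frac n{n+1}\int\tau\,d\sigma(\tau).
\]
Differentiating at $\varepsilon=0$ completes the proof of (1).

\emph{Unbounded filtrations.} At infinity, let $0\ne f\in R_k$ with $k\ge1$, and put $l=\lfloor m/(2k)\rfloor$. Then $f^lR_{\lfloor m/2\rfloor}\subset R_m\cap\cF^{l\chi(f)}$. Hence $\liminf_mS_m(\cF)\ge2^{-n-1}\chi(f)/k$, which proves (2) in this case.

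At $x$, suppose first that $\chi(f)>0$ for some $f\notin\fm$. Then all jumping numbers on $W_m$ are $+\infty$, and we are done. Otherwise $\chi(f)/\ord_xf$ is unbounded on $\fm\setminus\{0\}$.

By \cite{Ree61}, the multiplicity $e(\cO_{X,x}/f)$ is a fixed linear combination of the values at $f$ of finitely many divisorial valuations centered at $x$. The ring $\cO_{X,x}$ is analytically irreducible, since $X$ is normal. By Izumi's theorem \cite{Ree89}, each of these valuations is at most $C\ord_x$. So $e(\cO_{X,x}/f)\le C\ord_xf$.

For fixed $f$ and $m\gg0$, it follows that
\[
\dim R/(f^lR+\fa_m)\le l\dim R/(fR+\fm^{am})\le Clm^{n-1}\ord_xf
\]
for all $l$, with $C$ independent of $f$. Take $l=\lfloor\delta m/\ord_xf\rfloor$, where $\delta>0$ is small and independent of $f$. Since $\vol(\xi)>0$, the image of $f^lR$ in $W_m$ then has dimension at least $\frac12\dim W_m$ for $m\gg0$. Hence
\[
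\liminf_mS_m(\cF)\ge\frac{\delta\,\chi(f)}{2\ord_xf},
\]
which proves (2).
\end{proof}

\section{Cones and a toric example}\label{sec:cones}

\subsection{Cones}
Let $R=\bigoplus_\alpha R_\alpha$ be the weight decomposition for a good torus action with Reeb field $\xi$. Take the polarization at infinity with $W_m=\bigoplus_{\langle\alpha,\xi\rangle\le m}R_\alpha$. Let $\cF$ be invariant and finitely generated. It is then linearly bounded, and $S(\cF)$ is the volume defined in \cite{Wu21}.

The Fubini--Study function used in \cite{Wu21} is
\[
\tilde\varphi=\sup\Big\{\frac{\log|f|+\chi(f)}{\langle\alpha,\xi\rangle}:\ \alpha\ne0,\ 0\ne f\in R_\alpha\Big\}.
\]
Write $\tilde\varphi_\xi\le\tilde\varphi$ for that of the trivial filtration. For $f=\sum f_\alpha$, we have $|f|\le\max|f_\alpha|$ and $\chi(f)=\min\chi(f_\alpha)$. So the supremum in \eqref{green} may be taken over homogeneous $f$. Passing to powers of $f$ gives $\varphi=\tilde\varphi^+$ and $\varphi_\xi=\tilde\varphi_\xi^+$.

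For $t>0$, locality shows that the measures in $E_t(\varphi,\varphi_\xi)$ are
\[
(\dd\tilde\varphi)^j\wedge(\dd\tilde\varphi_\xi)^{n-1-j}\wedge\dd\max\{\tilde\varphi_\xi,t\}.
\]
By \cite[Proposition 5.5]{Wu21}, the mixed Monge--Amp\`ere measure of $n$ Fubini--Study functions on a cone vanishes away from the vertex. So these measures are supported on the compact set $\{\tilde\varphi_\xi=t\}$. As $t\to0$, the last potential converges uniformly. Hence $E_t(\varphi,\varphi_\xi)$ tends to the energy of $\tilde\varphi$ defined in \cite{Wu21}. Since $E_t$ is constant in $t$, the two energies agree.

\subsection{A toric example}
On a cone, the energy is thus an integral over a single level set of $\varphi_\xi$. The following example shows that, in general, the part of \eqref{energy} beyond the level set cannot be dropped.

Let $X=\mathbb A^2$ and $x=0$. Let $\fa_m$ be spanned by the monomials $z_1^pz_2^q$ with $\sqrt p+\sqrt q\ge\sqrt m$, and let $\chi=\ord_{z_1}$. The region $\{\sqrt p+\sqrt q\le1\}$ has area $1/6$, and the integral of $p$ over it is $1/30$. So $\vol(\xi)=1/3$ and $S(\cF)=1/5$. By Theorem~\ref{main}, $E^{\na}(\varphi)=3/10$.

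Put $v_i=-\log|z_i|$. Near $x$, and away from the coordinate axes,
\[
\varphi_\xi=-\frac{v_1v_2}{v_1+v_2},\qquad\varphi=-\frac{(v_1-1)v_2}{v_1+v_2-1}.
\]
Each function has a degenerate Hessian, in agreement with Lemma~\ref{maxloc}. But $\dd\varphi\wedge\dd\varphi_\xi$ is the measure
\[
\frac{4v_2^2}{(v_1+v_2)^3(v_1+v_2-1)^3}\,dv_1\,dv_2
\]
on the set of monomial valuations, and $\varphi>\varphi_\xi$ there. So, for every large $t$, the region $\{\varphi_\xi<-t\}$ contributes a strictly negative amount to $E_t(\varphi,\varphi_\xi)$.

\begin{thebibliography}{BBGZ13}

\bibitem[BT82]{BT82} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982).

\bibitem[Ber90]{Ber90} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[BB10]{BB10} R.~Berman and S.~Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. 181 (2010).

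\bibitem[BBGZ13]{BBGZ13} R.~Berman, S.~Boucksom, V.~Guedj and A.~Zeriahi, \emph{A variational approach to complex Monge--Amp\`ere equations}, Publ. Math. IH\'ES 117 (2013).

\bibitem[BLQ24]{BLQ24} H.~Blum, Y.~Liu and L.~Qi, \emph{Convexity of multiplicities of filtrations on local rings}, Compos. Math. 160 (2024).

\bibitem[Bou14]{Bou14} S.~Boucksom, \emph{Corps d'Okounkov}, S\'eminaire Bourbaki, Ast\'erisque 361 (2014).

\bibitem[BC11]{BC11} S.~Boucksom and H.~Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. 147 (2011).

\bibitem[BE21]{BE21} S.~Boucksom and D.~Eriksson, \emph{Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. 378 (2021), 107501.

\bibitem[BHJ17]{BHJ17} S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017).

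\bibitem[BJ21]{BJ21} S.~Boucksom and M.~Jonsson, \emph{A non-Archimedean approach to K-stability, I: Metric geometry of spaces of test configurations and valuations}, arXiv:2107.11221.

\bibitem[BJ22]{BJ22} S.~Boucksom and M.~Jonsson, \emph{Global pluripotential theory over a trivially valued field}, Ann. Fac. Sci. Toulouse Math. 31 (2022).

\bibitem[BJ25]{BJ25} S.~Boucksom and M.~Jonsson, \emph{On the Yau--Tian--Donaldson conjecture for weighted cscK metrics}, arXiv:2509.15016.

\bibitem[CLD12]{CLD12} A.~Chambert-Loir and A.~Ducros, \emph{Formes diff\'erentielles r\'eelles et courants sur les espaces de Berkovich}, arXiv:1204.6277v1.

\bibitem[CM15]{CM15} H.~Chen and C.~Maclean, \emph{Distribution of logarithmic spectra of the equilibrium energy}, Manuscripta Math. 146 (2015).

\bibitem[DR07]{DR07} L.~DeMarco and R.~Rumely, \emph{Transfinite diameter and the resultant}, J. Reine Angew. Math. 611 (2007).

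\bibitem[Duc09]{Duc09} A.~Ducros, \emph{Les espaces de Berkovich sont excellents}, Ann. Inst. Fourier 59 (2009).

\bibitem[Fin26]{Fin26} S.~Finski, \emph{Kodaira--Iitaka dimension and multiplicity: an analytic perspective}, arXiv:2603.22194.

\bibitem[HL23]{HL23} J.~Han and C.~Li, \emph{On the Yau--Tian--Donaldson conjecture for generalized K\"ahler--Ricci soliton equations}, Comm. Pure Appl. Math. 76 (2023).

\bibitem[KK12]{KK12} K.~Kaveh and A.~Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012).

\bibitem[LM09]{LM09} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[Li17]{Li17} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. 166 (2017).

\bibitem[RS05]{RS05} A.~Rashkovskii and R.~Sigurdsson, \emph{Green functions with singularities along complex spaces}, Internat. J. Math. 16 (2005).

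\bibitem[Reb20]{Reb20} R.~Reboulet, \emph{The asymptotic Fubini--Study operator over general non-Archimedean fields}, arXiv:2004.11635.

\bibitem[Ree61]{Ree61} D.~Rees, \emph{Degree functions in local rings}, Proc. Cambridge Philos. Soc. 57 (1961).

\bibitem[Ree89]{Ree89} D.~Rees, \emph{Izumi's theorem}, in Commutative algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ. 15, Springer, 1989.

\bibitem[Rum07]{Rum07} R.~Rumely, \emph{A Robin formula for the Fekete--Leja transfinite diameter}, Math. Ann. 337 (2007).

\bibitem[WN14]{WN14} D.~Witt Nystr\"om, \emph{Transforming metrics on a line bundle to the Okounkov body}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[LWu26]{LWu26} L.~Wu, \emph{On the local theory of non-archimedean psh functions}, arXiv:2609.27610.

\bibitem[Wu21]{Wu21} Y.~Wu, \emph{Volume and Monge--Amp\`ere energy on polarized affine varieties}, arXiv:2106.13395.

\bibitem[Wu24]{Wu24} Y.~Wu, \emph{Some non-Archimedean pluripotential theory on polarized affine cones}, arXiv:2406.13684.

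\bibitem[Wu26]{Wu26} Y.~Wu, \emph{On polarizations of affine Calabi--Yau varieties}, arXiv:2610.32036.

\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. 9 (2021).

\end{thebibliography}

\end{document}
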